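\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{Extreme Values of the Fiedler Vector:\\ A Short Proof via Cut Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ consist of a path together with connected graphs, each attached at a single vertex of the path. Lederman and Steinerberger proved that every Fiedler vector of $G$ has its extrema at the ends of the path, provided the attached graphs are small and a random walk leaves them quickly. We give a short, self-contained proof that needs no information about the sign pattern of the eigenvector. It also removes the assumption on the size of the attached graphs and improves the constant in the hitting time condition from $1/50$ to $1/3$. The main step is to express the value of the Fiedler vector at a cut vertex through a weighted average over one branch.
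\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Throughout, $G=(V,E)$ is a finite, simple, connected graph with at least two vertices. Its Laplacian $L=D-A$ acts on functions $f:V\to\mathbb{R}$ by
$$ (Lf)(u)=\sum_{w\sim u}\bigl(f(u)-f(w)\bigr), \qquad\text{so that}\qquad \langle f,Lf\rangle=\sum_{\{u,w\}\in E}\bigl(f(u)-f(w)\bigr)^2 .$$
The matrix $L$ is symmetric, its kernel is spanned by the constant function $\mathbf{1}$, and its next eigenvalue is
\begin{equation}\label{eq:rayleigh}
\lambda_2=\min_{0\neq f\perp\mathbf{1}}\frac{\langle f,Lf\rangle}{\|f\|^2}>0 .
\end{equation}
An eigenvector for $\lambda_2$ is called a \emph{Fiedler vector} \cite{fiedler1,fiedler2}. Its entries sum to zero, so its maximum is positive and its minimum is negative.

\subsection{The Problem.}
Chung, Seo, Adluru \& Vorperian \cite{chung} conjectured that on a tree these two extrema sit at the ends of a longest path. Evans \cite{evans} refuted this by attaching a large star to a path. His example was analyzed by Lef\`evre \cite{lef} and by Gernandt \& Pade \cite{gern}, who also obtained positive results for caterpillars and related trees. Lederman \& Steinerberger \cite{ls} observed that the star acts as a trap for the random walk, and they proved that the conjectured behavior does occur in the absence of traps. Their result concerns the following graphs.

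\begin{definition}
An \emph{augmented path graph} is the union of a path with vertices $1,\dots,n$, where $n\geq2$, and finitely many connected graphs $G_{k,i}$ with at least two vertices each. The graph $G_{k,i}$ meets the path exactly in the vertex $k$, and no two of these graphs share a vertex off the path.
\end{definition}

We write $\hit(v,z)$ for the expected number of steps that the simple random walk on $G$ needs to get from $v$ to $z$, with $\hit(z,z)=0$, and we set
$$\hit(G_{k,i})=\max_{v\in G_{k,i}}\hit(v,k)\geq1 .$$
A walk cannot leave $G_{k,i}$ before it has visited $k$, so it makes no difference whether this number is computed in $G$ or in $G_{k,i}$.

\begin{thm}[Lederman \& Steinerberger {\cite[Theorem 2]{ls}}]
Let $G$ be an augmented path graph whose path has length $d=\diam(G)$. If
$$|G_{k,i}|\leq\frac{d}{32}\qquad\text{and}\qquad \hit(G_{k,i})\leq\frac{1}{50}\min\{k,d-k\}^2$$
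for all $k,i$, then every Fiedler vector has its extrema at the endpoints of the path.
\end{thm}

The proof in \cite{ls} starts with three lemmas that estimate $\lambda_2$ and the $\ell^\infty$ and $\ell^1$ norms of the eigenvector. It combines them with Fiedler's connectivity theorem \cite{fiedler2} and a case distinction to find a sign change on the path. It then proves monotonicity along the path and compares two random walks, one of which has to be followed through the attached graphs. Our proof keeps only the easy estimate for the walk started at the maximum. Everything else is replaced by the identity \eqref{eq:key} below and two Rayleigh quotients.

\subsection{A Comment on Related Work.}
Theorem \ref{thm:1} and the estimate \eqref{eq:upper} drawn from it come from \cite{ls}. Random walks started at the maximum of an eigenvector were used earlier by Cheng, Rachh \& Steinerberger \cite{cheng}. The numbers $1/\mu(S)$ in \S\ref{sec:cut} are the Perron values of Kirkland, Neumann \& Shader \cite{kns} and Kirkland \& Fallat \cite{kf}, and inequality \eqref{eq:interlace} is a well-known case of eigenvalue interlacing. Gernandt \& Pade \cite{gern} used Perron values and Schur complements to compare entries of Fiedler vectors.

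Pairing an equation with a positive ground state is a classical device. The closest use of it that we know is by Pineda Montoya, Gallego Gonz\'alez, Porras Barrera \& R\'ua Mu\~noz \cite{pineda}, who recently found the optimal result in the case where all attached graphs are paths. After determining the signs of the Fiedler vector, they pair it with the ground state of a bare path segment to bound $\lambda_2$, and then apply a resolvent comparison \cite[Lemma 5.2]{pineda}. We use the ground state of an entire branch, attached graphs included, and we select the branch by its eigenvalue instead of by the sign of the Fiedler vector. These two choices are what make the argument short. None of the cited results is assumed in \S\ref{sec:proofs}.

\section{Main Results}

The first statement below is the representation formula of \cite{ls}, and the second is a stronger form of the theorem quoted above. They are linked by an inequality that holds at any cut vertex of any connected graph.

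\subsection{A Representation Formula.}
Given vertices $v$ and $z$, let $X_0=v,X_1,X_2,\dots$ be the simple random walk on $G$, and let $T\geq0$ be the first time at which it visits $z$. Thus $\hit(v,z)=\mathbb{E}\,T$.

\begin{theorem}[{\cite[Theorem 1]{ls}}]\label{thm:1}
If $L\phi=\lambda\phi$, then
$$\phi(v)-\phi(z)=\mathbb{E}\sum_{0\leq t<T}\frac{\lambda\,\phi(X_t)}{\deg(X_t)} .$$
\end{theorem}

This is a case of Dynkin's formula, whose standard proof is recalled in \S\ref{sec:pf1}. Each step of the walk enters with weight $1/\deg$, which suggests the weighted hitting time
$$\tau(v,z)=\mathbb{E}\sum_{0\leq t<T}\frac{1}{\deg(X_t)}\ \leq\ \hit(v,z).$$

\subsection{A Larger Admissible Class.}
In an augmented path graph, let
$$r_k=\min\{k-1,\,n-k\}$$
be the distance from the path vertex $k$ to the nearer endpoint.

\begin{theorem}\label{thm:2}
Let $G$ be an augmented path graph such that, for all $k,i$,
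\begin{equation}\label{eq:hyp}
\hit(G_{k,i})<\frac{(r_k+1)(2r_k+1)}{6}.
\end{equation}
Then every Fiedler vector attains its maximum at one endpoint of the path, its minimum at the other, and neither of them at any further vertex.
\end{theorem}

The proof is in \S\ref{sec:pf2}. Nothing is assumed about the number or the size of the attached graphs, and \eqref{eq:hyp} holds whenever $\hit(G_{k,i})\leq r_k^2/3$.

Theorem \ref{thm:2} contains the theorem of Lederman \& Steinerberger. Whether the length $d$ of the path counts its vertices or its edges, we have $d\leq n$. In \cite{ls} graphs are attached at $1\leq k\leq d$, where $0\leq\min\{k,d-k\}\leq r_k+1$, and hence
$$\frac{1}{50}\min\{k,d-k\}^2\leq\frac{(r_k+1)^2}{50}<\frac{(r_k+1)(2r_k+1)}{6}.$$

\subsection{A Hitting Time Bound at Cut Vertices.}\label{sec:cut}
A \emph{branch} at a vertex $z$ is the vertex set $S$ of a connected component of $G-z$. Its Dirichlet eigenvalue is
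\begin{equation}\label{eq:mu}
\mu(S)=\min\left\{\frac{\langle f,Lf\rangle}{\|f\|^2}\ :\ f\neq0,\ f=0\text{ outside }S\right\}.
\end{equation}
This is the smallest eigenvalue of the principal submatrix of $L$ indexed by $S$. It is positive because no $f$ in \eqref{eq:mu} is constant.

\begin{proposition}
Let $S_1,S_2$ be distinct branches at a vertex $z$ of a connected graph. If a Fiedler vector attains its maximum or its minimum at $v$, then
$$\hit(v,z)\ \geq\ \tau(v,z)\ \geq\ \min\left\{\frac1{\mu(S_1)},\frac1{\mu(S_2)}\right\}.$$
\end{proposition}

The proof is in \S\ref{sec:pfprop}. The vertex $v$ may lie anywhere in the graph. Theorem \ref{thm:2} follows by taking $z$ on the path and letting $S_1,S_2$ be the branches that contain the two endpoints, as in Figure \ref{fig:branches}.

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}
\draw[very thick] (0,0) -- (9,0);
\foreach \x in {0,...,9} {\filldraw (\x,0) circle (0.06cm);}
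\draw[thick] (4,0.8) ellipse (0.45cm and 0.8cm);
\draw[thick] (2,0.35) ellipse (0.25cm and 0.35cm);
\draw[thick] (6,0.45) ellipse (0.3cm and 0.45cm);
\draw[thick] (7,0.3) ellipse (0.22cm and 0.3cm);
\filldraw (4,1.2) circle (0.06cm);
\node at (4,0.9) {$v$};
\node at (0,-0.35) {$1$};
\node at (4,-0.35) {$z=k$};
\node at (9,-0.35) {$n$};
\draw[dashed, rounded corners] (-0.4,-0.65) rectangle (3.3,1.1);
\draw[dashed, rounded corners] (4.7,-0.65) rectangle (9.4,1.1);
\node at (0.3,0.7) {$S_1$};
\node at (8.7,0.7) {$S_2$};
\end{tikzpicture}
\end{center}
\caption{Two long branches at $z$ force a large hitting time from any extremal vertex $v$ to $z$.}
\label{fig:branches}
\end{figure}

\subsection{Roses and Caterpillars.}
This subsection is not needed for Theorem \ref{thm:2}; it shows how little the Proposition gives away. For $r\geq1$ put $\nu_r=2-2\cos\frac{\pi}{2r+1}$.

\begin{corollary}
Let $G$ be an augmented path graph with nothing attached at $1$ or $n$. If $\tau(v,k)<1/\nu_{r_k}$ for all $k,i$ and all $v\in G_{k,i}$, then the conclusion of Theorem \ref{thm:2} holds.
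\end{corollary}

Consider Evans' rose, in which the center of a star with $p\geq1$ leaves is joined by an edge to the middle vertex $k$ of a path with $2r+1$ vertices. By conditioning on the first step, $L\tau(\cdot,k)=1$ away from $k$. This gives $\tau=p+1$ at the center of the star and $\tau=p+2$ at its leaves. The Corollary therefore places the extrema at the endpoints whenever
$$p+2<1/\nu_r .$$
For $r\geq3$, Lef\`evre \cite[\S3]{lef} showed that they are at the endpoints if and only if $p+2\leq1/\nu_r+\nu_r$. The two thresholds are of order $r^2$ and differ by $\nu_r=O(r^{-2})$.

An attached path with $\ell$ edges has hitting time $\ell^2$, so Theorem \ref{thm:2} allows any number of paths with $\ell\leq r_k/\sqrt3$ at the vertex $k$. Here our criteria are not sharp, and we refer to \cite{pineda} for the optimal lengths.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem 1}\label{sec:pf1}
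\begin{proof}
Since $X_{t+1}$ is a uniformly chosen neighbor of $X_t$,
$$\mathbb{E}\bigl[\phi(X_t)-\phi(X_{t+1})\,\big|\,X_0,\dots,X_t\bigr]=\frac{(L\phi)(X_t)}{\deg(X_t)}=\frac{\lambda\,\phi(X_t)}{\deg(X_t)} .$$
The event $\{t<T\}$ is determined by $X_0,\dots,X_t$. Multiply by its indicator, take expectations and sum over $t\geq0$. Sum and expectation may be exchanged because $\phi$ is bounded and $\mathbb{E}\,T<\infty$ on a finite connected graph. The left side telescopes to $\phi(X_0)-\phi(X_T)=\phi(v)-\phi(z)$.
\end{proof}

\subsection{Proof of the Proposition}\label{sec:pfprop}
\begin{proof}
Let $\phi$ be the Fiedler vector and write $\lambda=\lambda_2$. Passing to $-\phi$ if necessary, we may assume that $\phi(v)=M:=\max\phi>0$. Theorem \ref{thm:1} gives
\begin{equation}\label{eq:upper}
M-\phi(z)\leq\lambda M\,\tau(v,z).
\end{equation}
We now bound the same difference from below.

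Number the branches so that $\mu:=\mu(S_1)\geq\mu(S_2)$, and let $\psi_j$ be a minimizer in \eqref{eq:mu} for $S_j$. Taking absolute values does not increase the quotient, so we may choose $\psi_j\geq0$ with $\langle\psi_j,\mathbf{1}\rangle=1$. Then
\begin{equation}\label{eq:ground}
L\psi_j=\mu(S_j)\,\psi_j\qquad\text{at every vertex other than }z.
\end{equation}
Indeed, on $S_j$ this is the eigenvalue equation of the principal submatrix. Outside $S_j\cup\{z\}$ both sides vanish, since no vertex there has a neighbor in $S_j$.

The functions $\psi_1,\psi_2$ have disjoint supports that avoid $z$, and $\psi_1-\psi_2\perp\mathbf{1}$. Inserting $\psi_1-\psi_2$ into \eqref{eq:rayleigh} and using \eqref{eq:ground}, we get
\begin{equation}\label{eq:interlace}
\lambda\leq\frac{\mu(S_1)\|\psi_1\|^2+\mu(S_2)\|\psi_2\|^2}{\|\psi_1\|^2+\|\psi_2\|^2}\leq\mu .
\end{equation}

The number $m=\langle\psi_1,\phi\rangle$ is a weighted average of values of $\phi$, so $m\leq M$. The function $g=\phi-\phi(z)\mathbf{1}$ vanishes at $z$ and satisfies $Lg=\lambda\phi$. Hence, by \eqref{eq:ground},
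\begin{equation}\label{eq:key}
\mu\bigl(m-\phi(z)\bigr)=\langle\mu\psi_1,g\rangle=\langle L\psi_1,g\rangle=\langle\psi_1,Lg\rangle=\lambda m .
\end{equation}
Since $1-\lambda/\mu\geq0$ by \eqref{eq:interlace}, it follows that
$$\phi(z)=\Bigl(1-\frac{\lambda}{\mu}\Bigr)m\leq\Bigl(1-\frac{\lambda}{\mu}\Bigr)M,\qquad\text{that is,}\qquad M-\phi(z)\geq\frac{\lambda M}{\mu}.$$
Comparing with \eqref{eq:upper} and dividing by $\lambda M>0$ yields $\tau(v,z)\geq1/\mu$.
\end{proof}

\subsection{Proof of Theorem 2}\label{sec:pf2}
\begin{proof}
Nothing is attached at $1$ or $n$, because there \eqref{eq:hyp} would require a hitting time below $1/6$. Suppose that a Fiedler vector attains its maximum or minimum at a vertex $v\notin\{1,n\}$. Then for some $1<k<n$ either $v=k$ or $v$ lies in a graph $G_{k,i}$. In both cases
\begin{equation}\label{eq:small}
\hit(v,k)<\frac{(r_k+1)(2r_k+1)}{6}.
\end{equation}

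The endpoints $1$ and $n$ lie in distinct branches $S_1,S_2$ at $k$. Let $S$ be either of them, and let $r\geq r_k$ be the number of path vertices in $S$. For $1\leq j\leq r$, set $f=j$ at the path vertex of $S$ at distance $j$ from $k$ and on all graphs attached to that vertex. Set $f=0$ outside $S$. Then $f$ changes by $1$ along $r$ edges of the path and does not change along any other edge, so
$$\frac{1}{\mu(S)}\geq\frac{\|f\|^2}{\langle f,Lf\rangle}\geq\frac{1^2+2^2+\dots+r^2}{r}=\frac{(r+1)(2r+1)}{6}\geq\frac{(r_k+1)(2r_k+1)}{6}.$$
As this holds for both branches, the Proposition contradicts \eqref{eq:small}. Thus the extrema are attained only in $\{1,n\}$. The maximum and the minimum are different, so each endpoint carries exactly one of them.
\end{proof}

\subsection{Proof of the Corollary}
\begin{proof}
Repeat \S\ref{sec:pf2} with $\tau(v,k)<1/\nu_{r_k}$ in place of \eqref{eq:small}, and give $f$ the value $s_j=\sin\frac{j\pi}{2r+1}$ in place of $j$. We have $s_0=0$, $s_{r+1}=s_r$ and $2s_j-s_{j-1}-s_{j+1}=\nu_rs_j$. Summation by parts gives
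$$\langle f,Lf\rangle=\sum_{j=1}^r(s_j-s_{j-1})^2=\nu_r\sum_{j=1}^rs_j^2\leq\nu_r\|f\|^2 .$$
Hence $\mu(S)\leq\nu_r\leq\nu_{r_k}$ for both branches, and the Proposition gives the contradiction $\tau(v,k)\geq1/\nu_{r_k}$.
\end{proof}

\end{document}
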